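\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\clo}[1]{\overline{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the multi-frequency determination of arbitrary currents in heterogeneous conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The identification of a current density inside a conducting body from its exterior electromagnetic field is studied. In homogeneous or non-conducting media the irrotational part of the current is invisible at every frequency. It is shown that heterogeneity removes this classical obstruction. For an Ohmic body with Lipschitz coefficients, a necessary and sufficient condition is found for multi-frequency data to determine every square-integrable current. When the relaxation rate $\sigma/\eps$ has a non-zero gradient almost everywhere, the condition is that $\sigma/\eps$ obey the maximum and minimum principles. If the body also has Debye dispersion, uniqueness holds for generic smooth coefficients, with no such restriction. The data consist of the magnetic field in any exterior open set, at any set of frequencies with an accumulation point. Corresponding theorems are proved for the quasi-static model of electroencephalography.
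\end{abstract}

\section{Introduction} \label{Sec:Intro}

We consider the problem of finding a current inside a known body from the field that it produces outside. This is the mathematical basis of electroencephalography (EEG) and magnetoencephalography (MEG). It has been known since Helmholtz \cite{Helmholtz} that the problem has infinitely many solutions at a fixed frequency. The non-radiating currents responsible for this have been described for the static, eddy current and full Maxwell models \cite{BleCoh,DFK,AlbMonk,ACV}.

For scalar waves, uniqueness is restored by varying the frequency. This was shown in \cite{EllVal,BLT} for homogeneous media. Acosta, Chow, Taylor and Villamizar \cite{ACTV}, with EEG and MEG among their motivations, extended it to distributed sources for the Helmholtz equation in heterogeneous media. For electric currents, however, the analogous statement is false. If the ratio of the conductivity $\sigma$ to the permittivity $\eps$ is constant, then every current $\eps\nabla p$ with $p$ supported in the body is non-radiating at \emph{all} frequencies. One of the three unknown functions is lost. Accordingly, uniqueness theorems for currents rely on restrictions of the following kinds:
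\begin{itemize}
\item[1.] Dipoles or surface currents \cite{ABF,AlbMonk,ACV}
\item[2.] A divergence condition, or recovery of the radiating part only \cite{Valdivia,BLZ}
\item[3.] Other structural assumptions on the current \cite{DLU}
\end{itemize}
The closest earlier result is that of Isakov and Wang \cite{IsaWang}, who obtained multi-frequency uniqueness in inhomogeneous media from unique continuation for the time-dependent Maxwell system. See also Zhao \cite{Zhao} for stability. Any such theorem that applies to non-conducting media must restrict the source, by the example above. We ask instead in which media \emph{no} restriction is needed.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with boundary $\Gamma$ and connected exterior. A current $J\in L^2(\Omega)^3$, extended by zero, radiates the field given by
\begin{align}
&\curl E = ik\mu(x) H, \qquad \curl H=\gamma(x,-ik)E+h(k)J(x) \quad\text{in } \R^3, \label{Eqn:Max}\\
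&\lim_{|x|\to\infty}\big(H\times x-|x|E\big)=0. \label{Eqn:SM}
\end{align}
Here $k>0$ is the frequency. As in \cite{ACTV}, the source is separable, with a known factor $h(k)\neq0$. Inside $\Omega$ the admittivity is
\begin{equation} \label{Eqn:Gamma}
\gamma(x,z)=\sigma(x)+z\,\eps(x)+\sum_{j=1}^N\frac{z\,\delta_j(x)}{z+\beta_j},
\end{equation}
with constants $0<\beta_1<\dots<\beta_N$. The medium is called \emph{Ohmic} if $N=0$. For $N\ge1$ it is a \emph{Debye} medium, a standard model of biological tissue. The data are the values of $H$ in an open set outside the body, for all $k$ in a set $\mathcal K\subset(0,\infty)$ with a positive accumulation point. The main results are the following:
\begin{itemize}
\item[1.] An Ohmic medium allows the recovery of every $J\in L^2(\Omega)^3$ if and only if there is no non-zero $p\in H^1_0(\Omega)$ with $\nabla(\sigma/\eps)\times\nabla p=0$. When $\nabla(\sigma/\eps)\ne0$ almost everywhere, this happens if and only if $\sigma/\eps$ obeys the maximum and minimum principles (Theorem \ref{Thm:Ohmic}).
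\item[2.] A Debye medium with $C^1$ coefficients allows the recovery of every $J\in L^2(\Omega)^3$ provided that two of the ratios $\sigma/\eps,\delta_1/\eps,\dots,\delta_N/\eps$ have independent gradients outside a non-separating closed null set. This condition is generic (Theorem \ref{Thm:Debye}).
\item[3.] The same criteria govern the recovery of $\dv J$ in the quasi-static EEG model (Theorem \ref{Thm:EEG}).
\end{itemize}
To our knowledge, these are the first uniqueness theorems for arbitrary volume currents. They do not come with stability estimates.

The proof in \cite{ACTV} continues the data to the eigenfrequencies of the body and then uses completeness of the eigenfunctions. The irrotational part of a current belongs to a different part of the spectrum, namely the imaginary frequencies at which $\gamma$ vanishes somewhere. These frequencies were identified as essential spectrum by Lassas \cite{Lassas}; see also \cite{ABMW}. On the physical side, B\'edard, Kr\"oger and Destexhe \cite{BKD} observed that a variable ratio $\sigma/\eps$ filters extracellular potentials in frequency.

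In Sections \ref{Sec:Direct} and \ref{Sec:Inverse} we continue the field of a non-radiating current to all complex frequencies outside a segment. In Section \ref{Sec:Char} we continue it, locally in space, \emph{across} that segment. All that survives at a point $x$ is a simple pole at a zero of $\gamma(x,\cdot)$, and its residue is the gradient of a function that is constant on the level surfaces of this zero. Uniqueness is deduced in Section \ref{Sec:Unique}. Section \ref{Sec:EEG} treats the quasi-static model and gives examples.

\section{The direct source problem} \label{Sec:Direct}

We assume that $\eps,\mu,\sigma,\delta_1,\dots,\delta_N$ are real Lipschitz functions on $\clo\Omega$, with $\eps,\mu,\delta_j>0$ and $\sigma\ge0$. Outside $\Omega$ there is vacuum, that is, $\mu=1$ and $\gamma=z$. The coefficients may jump across $\Gamma$. Surrounding layers are discussed in Section \ref{Sec:Examples}.

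\begin{Problem}[Direct Problem] \label{Prob:Direct}
Given $J\in L^2(\Omega)^3$ and $k>0$, find $E,H\in H_{\rm loc}(\curl;\R^3)$ satisfying \eqref{Eqn:Max}--\eqref{Eqn:SM}.
\end{Problem}

This problem has a unique solution, by the Fredholm alternative, Rellich's lemma and unique continuation; see \cite{Monk,PWW,BCT}.

In what follows we only deal with fields that vanish outside $\Omega$, for which the exterior values of the coefficients are irrelevant. \emph{From now on the coefficients are therefore extended from $\clo\Omega$ to bounded Lipschitz functions on $\R^3$}, with $\eps,\mu,\delta_j$ bounded below by a positive constant. When we say that the coefficients are $C^1$, we mean that these extensions can be, and are, chosen $C^1$. Functions in $H^1_0(\Omega)$ are identified with their extensions by zero.

From \eqref{Eqn:Gamma} we have
\begin{equation} \label{Eqn:ImGamma}
\im\gamma(x,z)=\Big(\eps+\sum_j\frac{\delta_j\beta_j}{|z+\beta_j|^2}\Big)\im z .
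\end{equation}
On each of the $N+1$ real intervals cut out by the poles, $\gamma(x,\cdot)$ increases from $-\infty$ to $\infty$ with positive derivative. Hence
\begin{equation} \label{Eqn:Factor}
\gamma(x,z)=\eps(x)\,\frac{\prod_{l=0}^N(z+\kappa_l(x))}{\prod_{j=1}^N(z+\beta_j)},
\qquad \kappa_0<\beta_1<\kappa_1<\dots<\beta_N<\kappa_N .
\end{equation}
We call $\kappa_0,\dots,\kappa_N$ the \emph{relaxation rates}. They are bounded and as regular as the coefficients. An Ohmic medium has the single rate $\kappa_0=\sigma/\eps$. We fix $L>\max_l\sup|\kappa_l|$ and put $\Sigma=[-L,L]$.

With $z=-ik$, and after division by $h$, the equations become
\begin{equation} \label{Eqn:MaxZ}
\curl E=-z\mu H,\qquad \curl H=\gamma E+J,\qquad \dv(\mu H)=0 .
\end{equation}
Recall that $\|\nabla v\|^2=\|\curl v\|^2+\|\dv v\|^2$ in $L^2(\R^3)$. Since $\dv H=-H\cdot\nabla\log\mu$, a magnetic field that vanishes outside $\Omega$ belongs to the space
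\[
\mathcal V=\{H\in H^1_0(\Omega)^3:\ \dv(\mu H)=0\},
\]
on which
\begin{equation} \label{Eqn:Gaffney}
\|H\|_{H^1}\le C\big(\|\curl H\|_{L^2}+\|H\|_{L^2}\big).
\end{equation}
Wherever $\gamma$ is finite and non-zero, \eqref{Eqn:MaxZ} and $\Delta=\nabla\dv-\curl\curl$ give
\begin{equation} \label{Eqn:Second}
\Delta H=z\mu\gamma H-\frac{\nabla\gamma}{\gamma}\times(\curl H-J)-\nabla(H\cdot\nabla\log\mu)-\curl J .
\end{equation}

We need two standard estimates for equations of this type (compare \cite{ImaPuel}). Their proofs are included because it is essential that they hold for functions with values in any separable Hilbert space, with constants independent of that space. The norm in this space is written $|\cdot|$.

Let $X$ be a bounded open set, let $\psi$ be smooth and without critical points near $\clo X$, and let $\phi=e^{\alpha\psi}$ with $\alpha$ large. Write $\|u\|_\tau=\|e^{\tau\phi}u\|_{L^2}$. H\"ormander's Carleman estimate \cite[Section 8.3]{Hormander} states that
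\begin{equation} \label{Eqn:Hormander}
\tau^3\|v\|_\tau^2\le C\|\Delta v\|_\tau^2 \qquad\text{for all } v\in C_c^\infty(X) \text{ and all large } \tau .
\end{equation}

\begin{lemma} \label{Lemma:Carleman}
Let $u\in H^1$ and $f,F\in L^2$ be supported in a fixed compact subset of $X$, and let $\Delta u=f+\dv F$. Then, for all large $\tau$,
\[
\tau^3\|u\|_\tau^2+\tau\|\nabla u\|_\tau^2\le C\big(\|f\|_\tau^2+\tau^2\|F\|_\tau^2\big).
\]
\end{lemma}

\begin{proof}
By expansion in an orthonormal basis it suffices to treat scalar functions. Let $\omega_\tau$ be a radial mollifier at scale $1/\tau$, and put $v=u*\omega_\tau$. The weight varies by a bounded factor at this scale, so $\|\Delta v\|_\tau\le C(\|f\|_\tau+\tau\|F\|_\tau)$. If $\Phi$ is the fundamental solution of $\Delta$, then $u-v=K*\Delta u$ with $K=\Phi-\Phi*\omega_\tau$. By the mean value property $K$ is supported in $|x|\le1/\tau$, and by scaling $\|K\|_{L^1}=C\tau^{-2}$ and $\|\nabla K\|_{L^1}=C\tau^{-1}$. Hence $\|u-v\|_\tau\le C\tau^{-2}(\|f\|_\tau+\tau\|F\|_\tau)$, and \eqref{Eqn:Hormander} gives the bound for $u$. Testing the equation with $e^{2\tau\phi}\bar u$ gives
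$\|\nabla u\|_\tau^2\le C(\tau^2\|u\|_\tau^2+\tau^{-2}\|f\|_\tau^2+\|F\|_\tau^2)$, which is the bound for $\nabla u$.
\end{proof}

\begin{lemma}[Three Balls] \label{Lemma:Three}
Let $B_r\subset B_{2r}\subset B_{4r}$ be concentric balls. Suppose that $u\in H^1(B_{4r})$ satisfies
\begin{equation} \label{Eqn:Ineq}
\Delta u=f+\dv F,\qquad |f|\le M(|u|+|\nabla u|)+g,\qquad |F|\le M|u|+g,
\end{equation}
with $g\in L^2(B_{4r})$. There are $C>0$ and $\theta\in(0,1)$, depending only on $r$ and $M$, such that
\[
\|u\|_{H^1(B_{2r})}\le C\big(\|u\|_{H^1(B_r)}+\|g\|_{L^2}\big)^\theta\big(\|u\|_{H^1(B_{4r})}+\|g\|_{L^2}\big)^{1-\theta}.
\]
In particular, a solution of \eqref{Eqn:Ineq} with $g=0$ in a connected open set vanishes identically if it vanishes in a ball.
\end{lemma}

\begin{proof}
Center the balls at the origin, and denote the two quantities in parentheses by $a\le b$. Take $\psi=-|x|$ on $X=\{r/4<|x|<5r\}$. Let $\chi$ be a cutoff supported in $r/2<|x|<4r$ and equal to one on $r\le|x|\le3r$. Then
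\[
\Delta(\chi u)=\chi f-\nabla\chi\cdot F+2\nabla\chi\cdot\nabla u+u\Delta\chi+\dv(\chi F).
\]
Apply Lemma \ref{Lemma:Carleman}. For $\tau\ge\tau_0(r,M)$, the terms bounded by $\chi u$ and $\nabla(\chi u)$ are absorbed on the left. The others involve $g$ or are supported where $\nabla\chi\neq0$. As $\phi$ decreases strictly with $|x|$, we obtain $\|u\|_{H^1(B_{2r})}\le C(e^{c_1\tau}a+e^{-c_2\tau}b)$ with $c_1,c_2>0$. Choose $\tau=\tau_0+\log(b/a)/(c_1+c_2)$, or let $\tau\to\infty$ if $a=0$.
\end{proof}

\section{The inverse source problem} \label{Sec:Inverse}

Fix a non-empty open set $O\subset\R^3\setminus\clo\Omega$ and a set $\mathcal K\subset(0,\infty)$ with an accumulation point in $(0,\infty)$.

\begin{Problem}[Inverse Source Problem] \label{Prob:Inverse}
Let $(E_k,H_k)$ solve the Direct Problem \ref{Prob:Direct} for an unknown $J\in L^2(\Omega)^3$. Given $H_k|_O$ for all $k\in\mathcal K$, find $J$.
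\end{Problem}

\begin{definition}[Non-Radiating Current]
A current $J$ is \emph{non-radiating} if $H_k|_O=0$ for all $k\in\mathcal K$. The space of these currents is denoted by $\mathcal N(\Omega)$.
\end{definition}

By linearity, the data determine every current if and only if $\mathcal N(\Omega)=\{0\}$. The exterior field is real analytic, so $H_k|_O=0$ if and only if $E_k$ and $H_k$ vanish outside $\Omega$. Measurements of $E_k|_O$, of the tangential part of $E_k$ on $\Gamma$, or of the far field therefore lead to the same space $\mathcal N(\Omega)$. A single frequency never suffices: for any $p\in H^1_0(\Omega)$, the current $\gamma(\cdot,-ik)\nabla p$ produces $E_k=-h\nabla p$ and $H_k=0$.

\begin{theorem}[Analyticity] \label{Thm:Analytic}
Let $J\in\mathcal N(\Omega)$. There are holomorphic functions $E:\C\setminus\Sigma\to L^2(\Omega)^3$ and $H:\C\setminus\Sigma\to\mathcal V$ whose extensions by zero satisfy \eqref{Eqn:MaxZ} in $\R^3$, and
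\begin{equation} \label{Eqn:Infinity}
\frac1{2\pi i}\oint_{|z|=2L}E(z)\,dz=-\frac J\eps,\qquad \oint_{|z|=2L}H(z)\,dz=0 .
\end{equation}
\end{theorem}

In particular $\mathcal N(\Omega)$ does not depend on $\mathcal K$. For the proof we first write \eqref{Eqn:MaxZ} as a resolvent equation. For $U=(E,P_1,\dots,P_N,H)\in L^2(\Omega)^{3(N+2)}$, define an inner product and an indefinite Hermitian form by
\begin{align*}
\la U,U'\ra&=\int_\Omega\Big(\eps E\cdot\bar E'+\sum_j\frac{\delta_j}{\beta_j}P_j\cdot\bar P_j'+\mu H\cdot\bar H'\Big),\\
[U,U']&=\la U,U'\ra-2\int_\Omega\mu H\cdot\bar H' ,
\end{align*}
and let $\|U\|^2=\la U,U\ra$. When $E\in H_0(\curl;\Omega)$ and $H\in\mathcal V$, put
\[
AU=\Big(\eps^{-1}\Big(\curl H-\sigma E-\sum_j\delta_j(E-P_j)\Big),\ \big(\beta_j(E-P_j)\big)_{j=1}^N,\ -\mu^{-1}\curl E\Big).
\]
Integration by parts gives
\begin{equation} \label{Eqn:Energy}
\re\la AU,U\ra=-\int_\Omega\Big(\sigma|E|^2+\sum_j\delta_j|E-P_j|^2\Big),\qquad [AU,U']=[U,AU'] .
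\end{equation}
If $(E,H)$ solves \eqref{Eqn:MaxZ} and vanishes outside $\Omega$, then with $P_j=\beta_jE/(z+\beta_j)$ we have
\begin{equation} \label{Eqn:Resolvent}
(z-A)U=U_0,\qquad U_0=(-J/\eps,0,\dots,0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Analytic}]
Consider the problem of finding $H\in\mathcal V$ such that
\begin{equation} \label{Eqn:Var}
\int_\Omega\big(\gamma^{-1}\curl H\cdot\curl\bar v+z\mu H\cdot\bar v\big)=\int_\Omega\gamma^{-1}J\cdot\curl\bar v\qquad\text{for all } v\in\mathcal V .
\end{equation}
For non-real $z$, the function $\im\gamma^{-1}$ has one sign and is bounded away from zero, by \eqref{Eqn:ImGamma}. For real $z\notin\Sigma$ the same is true of $\gamma^{-1}$. By \eqref{Eqn:Gaffney} and Rellich's compactness theorem, \eqref{Eqn:Var} is a holomorphic family of Fredholm problems of index zero on the connected set $\C\setminus\Sigma$. It is coercive for $z>L$. The analytic Fredholm theorem gives a meromorphic solution $H(z)$, which is the only solution outside a discrete set. Put $E=\gamma^{-1}(\curl H-J)$.

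For $k\in\mathcal K$, the field $H_k/h(k)$ lies in $\mathcal V$ and solves \eqref{Eqn:Var} with $z=-ik$. So the identity $\curl E=-z\mu H$ holds, in the sense of distributions on $\R^3$, for a set of $z$ accumulating in $\C\setminus\Sigma$. It therefore holds identically, and \eqref{Eqn:MaxZ} is satisfied.

Next apply Lemma \ref{Lemma:Carleman} to \eqref{Eqn:Second} in a ball containing $\clo\Omega$. The terms containing $H$ are absorbed if $\tau\ge C(1+\|\nabla\gamma/\gamma\|_\infty^2+\|z\gamma\|_\infty^{2/3})$, and then $\|H(z)\|_{H^1}\le e^{C\tau}\|J\|_{L^2}$. Hence there are no poles in $\C\setminus\Sigma$, and $\|U(z)\|\le C\exp(C|z|^{4/3})$ for large $|z|$.

By \eqref{Eqn:Energy} and \eqref{Eqn:Resolvent} we also have $(|\re z|-C)\|U(z)\|\le\|U_0\|$. Thus $zU(z)$ is bounded for large $z$ with $|\re z|\ge|\im z|$. The two remaining sectors have opening $\pi/2$, and $4/3<2$, so the Phragm\'en--Lindel\"of theorem shows that $zU(z)$ has a removable singularity at infinity. Letting $z\to\infty$ in \eqref{Eqn:MaxZ}, we find $z\eps E\to-J$ and $z\mu H\to0$. This proves \eqref{Eqn:Infinity}.
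\end{proof}

\section{A local characterization of non-radiating currents} \label{Sec:Char}

Throughout this section $J\in\mathcal N(\Omega)$, and $E(z)$, $H(z)$, $U(z)$ are as above. We study their behavior at the segment $\Sigma$.

\begin{definition}[Regular Point]
A point $x\in\R^3$ is \emph{regular} at $\lambda\in\R$ if, for some ball $B$ containing $x$, the function $z\mapsto H(z)|_B\in H^1(B)^3$ extends holomorphically from $\C\setminus\R$ to a neighborhood of $\lambda$.
\end{definition}

If in addition $\gamma(x,\lambda)$ is finite and non-zero, then $E=\gamma^{-1}(\curl H-J)$ extends near $x$ as well, and \eqref{Eqn:MaxZ} continues to hold. Points outside $\clo\Omega$ are regular at every $\lambda$. The next lemma, in the spirit of Hartogs' theorem on separate analyticity, propagates regularity into the body.

\begin{lemma} \label{Lemma:Propagation}
Let $\lambda\in\R$, and let $G$ be a connected open set in which $\gamma(\cdot,\lambda)$ is finite and non-zero. If one point of $G$ is regular at $\lambda$, then so is every point of $G$.
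\end{lemma}

\begin{proof}
We show that if $\clo{B_{4r}}\subset G$ and $H|_{B_r}$ extends holomorphically near $\lambda$, then so does $H|_{B_{2r}}$. Repeated doubling then shows that the regular points form a relatively closed, as well as open, subset of $G$.

Choose $\rho>0$ so that $H|_{B_r}$ and the coefficients of \eqref{Eqn:Second}, the latter with values in $L^\infty(B_{4r})$, are holomorphic near the disc $|z-\lambda|\le2\rho$. For $0<\eta<\rho$, expand
\[
H(z)=\sum_{m\ge0}H^{(m)}\zeta^m,\qquad \zeta=(z-\lambda-i\eta)/\rho,
\]
and let $u_n=(H^{(0)},\dots,H^{(n)})$. Parseval's identity on $|\zeta|=1$ and Cauchy's estimates on $|\zeta|=\eta/(2\rho)$ give
\[
\|u_n\|_{H^1(B_r)}\le C,\qquad \|u_n\|_{H^1(B_{4r})}\le C_\eta(2\rho/\eta)^n .
\]
Multiplication by a holomorphic function on the unit disc acts on the first $n+1$ Taylor coefficients as a matrix. By Parseval's identity, the Euclidean operator norm of this matrix is at most the supremum of the function. Comparing Taylor coefficients in \eqref{Eqn:Second}, we see that $u_n$ satisfies \eqref{Eqn:Ineq} with $g=M|J|$, where $M$ is independent of $n$ and $\eta$. Lemma \ref{Lemma:Three} yields
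\[
\|H^{(n)}\|_{H^1(B_{2r})}\le C_\eta(2\rho/\eta)^{(1-\theta)n},
\]
with $\theta$ independent of $n$ and $\eta$. So the series converges in $H^1(B_{2r})$ on the disc with center $\lambda+i\eta$ and radius $\rho\,(\eta/2\rho)^{1-\theta}$. For small $\eta$ this radius exceeds $\eta$, and the disc contains $\lambda$.

The sum solves \eqref{Eqn:Second} in $B_{2r}$, and it equals $H(z)$ in the upper half-plane. In the lower half-plane it equals $H(z)$ in $B_r$, hence in $B_{2r}$ by Lemma \ref{Lemma:Three} applied to the difference.
\end{proof}

The operator $A$ is not normal, so the growth of $U(z)$ near $\Sigma$ needs attention. Call $\lambda\in\R$ \emph{exceptional} if $|\im z|\,\|U(z)\|$ is unbounded in every neighborhood of $\lambda$. The following argument is modeled on the theory of spectral points of definite type in spaces with an indefinite inner product \cite{AJT}.

\begin{lemma} \label{Lemma:Exceptional}
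If $\lambda$ is exceptional, then $AW=\lambda W$ has a solution with $[W,W]\le0$ and with non-zero magnetic component. There are only finitely many exceptional points.
\end{lemma}

\begin{proof}
Write $H_W$ for the magnetic component of $W$. Let $z_n\to\lambda$ with $|\im z_n|\,\|U(z_n)\|\to\infty$, and put $W_n=U(z_n)/\|U(z_n)\|$. Then $(\lambda-A)W_n\to0$. Since $[AW_n,W_n]$ is real, \eqref{Eqn:Resolvent} gives
\[
\big|[W_n,W_n]\big|\le\frac{\|U_0\|}{|\im z_n|\,\|U(z_n)\|}\to0 ,
\]
that is, $\int\mu|H_{W_n}|^2\to1/2$. The sequence $AW_n$ is bounded, so $H_{W_n}$ is bounded in $H^1_0(\Omega)^3$ by \eqref{Eqn:Gaffney}. Along a subsequence, $W_n$ converges weakly to some $W$ in the domain of $A$, and $H_{W_n}\to H_W$ strongly in $L^2$. Then $AW=\lambda W$, $\|W\|\le1$ and $\int\mu|H_W|^2=1/2$. This is the first assertion.

Let $\lambda_1,\dots,\lambda_n\in\Sigma$ be distinct exceptional points, and let $\mathcal L$ be the span of the corresponding eigenvectors. These are mutually orthogonal for $[\cdot,\cdot]$, by \eqref{Eqn:Energy}. Hence $[W,W]\le0$ for all $W\in\mathcal L$, which means that $\|W\|^2\le2\int\mu|H_W|^2$. We give $\mathcal L$ the Hilbert norm $\|H_W\|_{L^2}$.

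By \eqref{Eqn:Energy}, the operator $1-A$ has an inverse $R$ on $\mathcal L$, with $\|RW\|\le\|W\|$ and so $\|ARW\|\le2\|W\|$. With \eqref{Eqn:Gaffney} this gives
\[
\|H_{RW}\|_{H^1}\le C\|H_W\|_{L^2},\qquad W\in\mathcal L,
\]
where $C$ does not depend on $\mathcal L$. So the $j$-th singular value of $R$ is at most $Cs_j$, where $s_j\to0$ are the singular values of the embedding $H^1_0(\Omega)^3\subset L^2(\Omega)^3$. The eigenvalues of $R$ are $(1-\lambda_j)^{-1}$, whence
\[
(1+L)^{-n}\le|\det R|\le C^ns_1\cdots s_n .
\]
This bounds $n$.
\end{proof}

We can now describe the singularity that remains at a relaxation rate.

\begin{lemma} \label{Lemma:Residue}
Let $\kappa$ be one of the relaxation rates, $G\subset\R^3$ an open set, and $D$ an open disc centered on the real axis. Assume that
\begin{itemize}
\item[(a)] $-\kappa(G)\subset D$, and $\gamma=(z+\kappa)\tilde\gamma$ with $\tilde\gamma$ finite and non-zero on $G\times\clo D$;
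\item[(b)] each $x\in G$ is regular at every real $\lambda\in\clo D$ other than $-\kappa(x)$;
\item[(c)] the set of $x\in G$ for which $-\kappa(x)$ is exceptional has measure zero.
\end{itemize}
Define, in $G$,
\[
E_m=\frac1{2\pi i}\oint_{\partial D}(z+\kappa)^mE(z)\,dz,\qquad
H_m=\frac1{2\pi i}\oint_{\partial D}(z+\kappa)^mH(z)\,dz .
\]
Then $E_m=H_m=0$ for all $m\ge1$, and
\begin{equation} \label{Eqn:Residue}
\nabla\kappa\times E_0=0,\qquad \curl E_0=\mu\kappa H_0,\qquad |\nabla\kappa|\,|H_0|=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q\subset G$ be compact. By (a), (b) and compactness, the restrictions of $E$ and $H$ to a neighborhood of $Q$ are holomorphic near $\partial D$. Thus the integrals are well defined.

Let $I_0\subset D$ be a compact real interval without exceptional points, so that $\|E(z)\|_{L^2}\le C/|\im z|$ near $I_0$. Divide $I_0$ into closed intervals $I$ of small equal length $\ell$, and let $Q_I=\{x\in Q:-\kappa(x)\in I\}$. By (b), the restriction of $E$ to the compact set $Q_I$ is holomorphic near each point of $\clo D\setminus I$. On $Q_I$ we may therefore replace $\partial D$ by the circle of radius $2\ell$ about the midpoint of $I$.

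The function $\|E(z)\|_{L^2(Q_I)}^{1/2}$ is subharmonic off $I$, and it is bounded by the locally integrable function $C|\im z|^{-1/2}$. Averaging over discs of radius $\ell$ centered on the circle, we find $\|E(z)\|_{L^2(Q_I)}\le C/\ell$ on the whole circle. There $|z+\kappa|\le3\ell$, so
\[
\|E_m\|_{L^2(Q_I)}\le C_m\ell^m,\qquad \sum_I\|E_m\|^2_{L^2(Q_I)}\le C_m\ell^{2m-1}.
\]
Letting $\ell\to0$, we get $E_m=0$ for $m\ge1$ on the part of $Q$ where $-\kappa\in I_0$. By (c), $E_m=0$ in $G$. The same argument applies to $H_m$.

The product rule and \eqref{Eqn:MaxZ} give
\[
\curl E_0=-\mu(H_1-\kappa H_0),\qquad \curl E_1=\nabla\kappa\times E_0-\mu(H_2-\kappa H_1),
\]
which are the first two relations in \eqref{Eqn:Residue}. Likewise,
\[
\dv(\mu H_1)=\mu\nabla\kappa\cdot H_0,\qquad
\curl H_1=\nabla\kappa\times H_0+\frac1{2\pi i}\oint_{\partial D}(z+\kappa)^2\tilde\gamma E\,dz .
\]
The last integral vanishes, because $\tilde\gamma$ is a uniform limit on $Q\times\clo D$ of polynomials in $z$, and $E_m=0$ for $m\ge2$. So $\nabla\kappa\cdot H_0=0$ and $\nabla\kappa\times H_0=0$.
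\end{proof}

Let $S\subset\clo\Omega$ be the smallest closed set outside which $E(z)$ and $H(z)$ vanish for all $z\in\C\setminus\Sigma$. It contains the support of $J$. The next result resembles Holmgren's theorem, with the common level surfaces of the relaxation rates as the only characteristic surfaces. No analyticity in $x$ is assumed.

\begin{theorem}[Unique Continuation] \label{Thm:UCP}
Assume that the coefficients are $C^1$. Let $B$ be an open ball disjoint from $S$, let $x_0\in S\cap\partial B$, and let $\nu$ be the normal to $\partial B$ at $x_0$. Then $\nu\times\nabla\kappa_l(x_0)=0$ for all $l=0,\dots,N$.
\end{theorem}

\begin{proof}
Suppose that $\nu\times\nabla\kappa(x_0)\ne0$ for some rate $\kappa$. There are $C^1$ coordinates $y$, centered at $x_0$, in which $y_1=\kappa-\kappa(x_0)$ and $B$ is locally given by $y_2<0$. Take a disc $D$ about $-\kappa(x_0)$ whose closure contains no pole and no other zero of $\gamma(x_0,\cdot)$. Then take $G=\{\max_i|y_i|<\eta\}$ so small that condition (a) of Lemma \ref{Lemma:Residue} holds.

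For real $\lambda\in\clo D$, every component of $G\setminus\{\kappa=-\lambda\}$ is a coordinate box that meets $B$. The points of $B$ are regular, so (b) follows from Lemma \ref{Lemma:Propagation}. The level surfaces of $\kappa$ in $G$ have measure zero, so (c) follows from Lemma \ref{Lemma:Exceptional}.

Now \eqref{Eqn:Residue} gives $H_0=0$ and $E_0=\nabla p$ in $G$, with $\nabla\kappa\times\nabla p=0$. Thus $p$ depends on $y_1$ only. It is constant where $y_2<0$, hence in all of $G$. We conclude that
\begin{equation} \label{Eqn:NoResidue}
\oint_{\partial D}E(z)\,dz=0\quad\text{in } G .
\end{equation}

We use this single relation to eliminate the unknown source, without any information on the other rates. Let $\mathcal C$ be the union of the circles $\partial D$ and $|z|=2L$. For $z\in\mathcal C$, the divergence of the second equation in \eqref{Eqn:MaxZ} reads
\begin{equation} \label{Eqn:DivE}
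\dv E=-\gamma^{-1}(\dv J+\nabla\gamma\cdot E)\quad\text{in } H^{-1}_{\rm loc}(G).
\end{equation}
Integrate this over $\partial D$. By \eqref{Eqn:NoResidue} and the residue theorem, we obtain the first of the formulas
\[
\dv J=-\frac{\tilde\gamma(x,-\kappa(x))}{2\pi i}\oint_{\partial D}\frac{\nabla\gamma}{\gamma}\cdot E\,dz,
\qquad
J=-\frac{\eps}{2\pi i}\oint_{|z|=2L}E\,dz .
\]
The second is \eqref{Eqn:Infinity}.

Regard $u(x)=(E(x,\cdot),H(x,\cdot))$ as a function with values in the Hilbert space $L^2(\mathcal C)^6$. In a slightly smaller box $G'$, the two formulas give $|J|+|\dv J|\le C|u|$. By \eqref{Eqn:MaxZ} and \eqref{Eqn:DivE}, the curl and the divergence of both components of $u$ are then bounded pointwise by $C|u|$. Hence $u\in H^1_{\rm loc}(G')$ and $\Delta u=\dv F$ with $|F|\le C|u|$. Since $u=0$ in $G'\cap B$, Lemma \ref{Lemma:Three} gives $u=0$ in $G'$. By analytic continuation from $|z|=2L$, the fields vanish in $G'$ for all $z\notin\Sigma$. This contradicts $x_0\in S$.
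\end{proof}

\section{Multi-frequency uniqueness} \label{Sec:Unique}

We begin with Ohmic media, where $\gamma=\eps(z+\kappa)$ and $\kappa=\sigma/\eps$. Let
\[
\mathcal P=\{p\in H^1_0(\Omega):\ \nabla\kappa\times\nabla p=0 \text{ a.e.}\}.
\]
For $p\in\mathcal P$, the fields $E=-\nabla p/(z+\kappa)$ and $H=0$ solve \eqref{Eqn:MaxZ} in $\R^3$ with $J=\eps\nabla p$. Therefore
\begin{equation} \label{Eqn:Inclusion}
\eps\nabla\mathcal P\subset\mathcal N(\Omega).
\end{equation}

\begin{definition}[Monotone Rate]
The rate $\kappa$ obeys the \emph{maximum principle} if $\max_{\clo G}\kappa=\max_{\partial G}\kappa$ for every non-empty open set $G\subset\Omega$. It obeys the \emph{minimum principle} if $-\kappa$ obeys the maximum principle. It is \emph{monotone} if it obeys both.
\end{definition}

If the maximum principle holds, then every component of $\{x\in\R^3:\kappa(x)>c\}$ meets $\R^3\setminus\clo\Omega$. Indeed, $\kappa=c$ on the boundary of such a component, so the component cannot lie in $\Omega$. The minimum principle has the same consequence for $\{\kappa<c\}$.

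Conversely, suppose that the maximum principle fails on $G$, and let $c=\max_{\partial G}\kappa$. Then $(\kappa-c)_+1_G$ is a non-zero element of $\mathcal P$. The minimum principle is treated alike. Thus
\begin{equation} \label{Eqn:Island}
\mathcal P=\{0\}\quad\Longrightarrow\quad \kappa\text{ is monotone.}
\end{equation}

\begin{theorem}[Ohmic Media] \label{Thm:Ohmic}
Let $N=0$, let the coefficients be Lipschitz, and let $\kappa=\sigma/\eps$.
\begin{itemize}
\item[(i)] If $\kappa$ is monotone, then $\mathcal N(\Omega)=\eps\nabla\mathcal P$.
\item[(ii)] The data of Problem \ref{Prob:Inverse} determine every $J\in L^2(\Omega)^3$ if and only if $\mathcal P=\{0\}$.
\item[(iii)] If $\nabla\kappa\neq0$ almost everywhere in $\Omega$, then the data determine every $J\in L^2(\Omega)^3$ if and only if $\kappa$ is monotone.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $J\in\mathcal N(\Omega)$ and $\lambda\in\R$. Every component of $\{\kappa\ne-\lambda\}$ meets the exterior of $\Omega$. By Lemma \ref{Lemma:Propagation}, all points of this set are regular at $\lambda$.

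There are no exceptional points. Otherwise Lemma \ref{Lemma:Exceptional} would give a solution $(E',H')$ of \eqref{Eqn:MaxZ} with $z=\lambda$ and $J=0$, vanishing outside $\Omega$, such that $H'\ne0$. By \eqref{Eqn:Second} and Lemma \ref{Lemma:Three}, $H'$ vanishes in every component of $\{\kappa\ne-\lambda\}$. On the remaining set, $\curl H'=\gamma E'=0$. So $\curl H'=0$ in $\R^3$. As the exterior is connected, $H'=\nabla q$ with $q\in H^1_0(\Omega)$. Then $\dv(\mu H')=0$ forces $H'=0$, a contradiction.

Lemma \ref{Lemma:Residue} thus applies with $G=\R^3$ and $D=\{|z|<2L\}$. By \eqref{Eqn:Infinity}, $E_0=-J/\eps$ and $H_0=0$. So \eqref{Eqn:Residue} says that $J/\eps$ is curl-free in $\R^3$ and that $\nabla\kappa\times J=0$. That is, $J\in\eps\nabla\mathcal P$. The opposite inclusion is \eqref{Eqn:Inclusion}.

(ii) This follows from (i), \eqref{Eqn:Inclusion} and \eqref{Eqn:Island}.

(iii) By (ii) and \eqref{Eqn:Island}, it is enough to show that $p\nabla\kappa=0$ whenever $\kappa$ is monotone and $p\in\mathcal P$. The field $\varphi(\kappa)\nabla p$ is curl-free in $\R^3$ for every smooth $\varphi$. By dominated convergence, for each $c$ we have $1_{\{\kappa>c\}}\nabla p=\nabla p_c$ with $p_c\in H^1_0(\Omega)$. The function $p_c$ is constant on each component of $\{\kappa<c\}$, and $p-p_c$ is constant on each component of $\{\kappa>c\}$. All these components meet the exterior, so the constants are zero. Hence $p_c=1_{\{\kappa>c\}}p$ whenever $\{\kappa=c\}$ has measure zero, which excludes only countably many $c$. Integration over $c>0$ gives $\nabla(\kappa p)=\kappa\nabla p$, that is, $p\nabla\kappa=0$.
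\end{proof}

For constant $\kappa$, part (i) gives the classical space $\mathcal N(\Omega)=\eps\nabla H^1_0(\Omega)$. By part (iii), an arbitrarily small perturbation of $\sigma$ that makes $\kappa$ a non-constant affine function reduces this space to zero.

The remaining obstruction in an Ohmic medium comes from closed level surfaces of $\kappa$, and these persist under perturbations. In a Debye medium there are several rates, and a level surface of one can be crossed with the help of another. Let $Z$ be the compact set of points of $\clo\Omega$ at which the vectors
\[
\nabla(\sigma/\eps),\ \nabla(\delta_1/\eps),\ \dots,\ \nabla(\delta_N/\eps)
\]
span a space of dimension at most one.

\begin{theorem}[Debye Media] \label{Thm:Debye}
Let $N\ge1$, and let the coefficients be $C^1$.
\begin{itemize}
\item[(i)] If $Z$ has measure zero and $\R^3\setminus Z$ is connected, then the data of Problem \ref{Prob:Inverse} determine every $J\in L^2(\Omega)^3$.
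\item[(ii)] Let the coefficients be smooth near $\clo\Omega$, with $\sigma>0$. For almost every sufficiently small $(a,b)\in\R^3\times\R^3$, the hypothesis of (i) holds after $\sigma$ and $\delta_1$ are replaced by $\sigma+(a\cdot x)\eps$ and $\delta_1+(b\cdot x)\eps$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $J\in\mathcal N(\Omega)$. The rational function $\gamma/\eps$ has the value $\sigma/\eps$ at $z=0$ and the residue $-\beta_j\delta_j/\eps$ at $z=-\beta_j$. By \eqref{Eqn:Factor}, these are polynomials in $\kappa_0,\dots,\kappa_N$. So Theorem \ref{Thm:UCP} shows that every point at which $S$ is touched by an exterior ball lies in $Z$.

Such points are dense in $\partial S$, since they include a point of $S$ nearest to any given point outside $S$. Hence $\partial S\subset Z$. The bounded set $S\setminus Z$ is then both open and closed in the connected set $\R^3\setminus Z$, so it is empty. Therefore $S$ has measure zero, and $J=0$.

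(ii) The perturbation adds the constant matrix with rows $a,b$ to the $2\times3$ Jacobian matrix of $(\sigma/\eps,\delta_1/\eps)$. The matrices of rank one form a submanifold of codimension two, and the zero matrix has codimension six. By the parametric transversality theorem, for almost every $(a,b)$ the perturbed Jacobian avoids zero and is transversal to this submanifold, in a neighborhood of $\clo\Omega$. Then $Z$ is a compact subset of a one-dimensional submanifold of $\R^3$. Such a set has measure zero and connected complement.
\end{proof}

\section{The quasi-static model} \label{Sec:EEG}

In EEG, magnetic induction is neglected. The potential $u\in H^1(\Omega)/\C$ solves
\begin{equation} \label{Eqn:EEG}
\int_\Omega\gamma(x,z)\nabla u\cdot\nabla\bar v=\int_\Omega J\cdot\nabla\bar v\qquad\text{for all } v\in H^1(\Omega),
\end{equation}
where $z=-ik$ and we have again divided by $h(k)$. The data are the traces $u|_\Gamma$, modulo constants, for $k\in\mathcal K$. Only the distribution $f=\dv J$ on $\R^3$ enters \eqref{Eqn:EEG}, so $f$ is the source to be found. We call it \emph{silent} if the data vanish. The next theorem shows that uniqueness does not depend on wave propagation. It also describes all silent sources under only one of the two extremum principles.

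\begin{theorem}[Quasi-Static Model] \label{Thm:EEG} \hfill
\begin{itemize}
\item[(i)] Let $N=0$. If $\kappa$ obeys the maximum principle or the minimum principle, then the silent sources are exactly $f=\dv(\eps\nabla p)$ with $p\in\mathcal P$.
\item[(ii)] Let $N=0$. The data determine every $f$ if and only if $\mathcal P=\{0\}$. When $\nabla\kappa\ne0$ almost everywhere, this holds if and only if $\kappa$ is monotone.
\item[(iii)] Under the hypotheses of Theorem \ref{Thm:Debye}(i), the data determine every $f$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{Eqn:ImGamma} and the Lax--Milgram theorem, $u(z)$ is holomorphic in $\C\setminus\Sigma$ and $\|\nabla u(z)\|_{L^2}\le C/|\im z|$. Since $\gamma/z\to\eps$ at infinity, we have $u=p/z+O(|z|^{-2})$ for some $p$. Let $f$ be silent. By analyticity we can normalize $u(z)\in H^1_0(\Omega)$ for all $z$. Then $p\in H^1_0(\Omega)$, and $\dv(\gamma\nabla u)=f=\dv(\eps\nabla p)$ in $\R^3$. It follows that
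\[
\Delta u=\dv(\gamma^{-1}J)+\gamma^{-2}\nabla\gamma\cdot J-\gamma^{-1}\nabla\gamma\cdot\nabla u .
\]
With this equation in place of \eqref{Eqn:Second}, Lemma \ref{Lemma:Propagation} and its proof apply to $u$ in place of $H$.

(i) For $p\in\mathcal P$, the field $\nabla p/(z+\kappa)$ is the gradient of a function in $H^1_0(\Omega)$. So $\dv(\eps\nabla p)$ is silent.

Conversely, let $f$ be silent and assume the minimum principle. We work in $L^2(\Omega,\eps\,dx)^3$. Let $\Pi$ be the orthogonal projection onto $\nabla H^1(\Omega)$, and let $T=\Pi\kappa$, a non-negative self-adjoint operator on that subspace. With $e=\nabla p$, equation \eqref{Eqn:EEG} says that $\nabla u(z)=(z+T)^{-1}e$. By Lemma \ref{Lemma:Propagation}, each point of $\{\kappa<c\}$ is regular at all $\lambda\le-c$. Stone's formula then shows that the spectral projection $e_c=1_{[c,\infty)}(T)e$ vanishes in $\{\kappa<c\}$. Hence $\la e_c,1_{\{\kappa\ge c\}}e\ra=\la e_c,e\ra=\|e_c\|^2$, and
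\[
\int_0^\infty\|e_c-1_{\{\kappa\ge c\}}e\|^2\,dc
=\int_0^\infty\big(\|1_{\{\kappa\ge c\}}e\|^2-\|e_c\|^2\big)\,dc
=\la\kappa e,e\ra-\la Te,e\ra=0 .
\]
Thus $e_c=1_{\{\kappa\ge c\}}e$ for almost every $c>0$, and integration in $c$ gives $Te=\kappa e$. So $\kappa\nabla p$ is a gradient, which means that $p\in\mathcal P$. Under the maximum principle, repeat the argument with $L-\kappa$ and $L-T$ in place of $\kappa$ and $T$.

(ii) The sources $\dv(\eps\nabla p)$ with $0\ne p\in\mathcal P$ are always silent and non-zero. If $\mathcal P=\{0\}$, then uniqueness follows from \eqref{Eqn:Island} and (i). The last assertion was established in the proof of Theorem \ref{Thm:Ohmic}(iii).

(iii) The field $E=-\nabla u$ satisfies $\curl E=0$, equation \eqref{Eqn:DivE}, and $\|E\|_{L^2}\le C/|\im z|$. In the setting of Theorem \ref{Thm:UCP}, the proof of Lemma \ref{Lemma:Residue} gives $E_m=0$ for $m\ge1$. Consequently $\curl E_0=0$ and $\nabla\kappa\times E_0=\curl E_1=0$. We obtain \eqref{Eqn:NoResidue} and the formula for $\dv J$ as before. As a function with values in $L^2(\mathcal C)^3$, the field $E$ is therefore curl-free and satisfies $|\dv E|\le C|E|$, so it vanishes near $x_0$. Thus Theorem \ref{Thm:UCP} holds with $S$ defined by $E$ alone. The proof of Theorem \ref{Thm:Debye}(i) gives $E=0$, and so $f=0$.
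\end{proof}

\subsection{Examples} \label{Sec:Examples}

Let $\Omega$ be the unit ball and $\eps=\mu=1$. Table \ref{Table} lists four media. In the third one, $\mathcal P$ is the space of radial functions in $H^1_0(\Omega)$. By Theorem \ref{Thm:EEG}(i), its silent EEG sources depend on a function of one variable, as opposed to three variables in the first medium. In the fourth one, $Z$ is a diameter of the ball.

\begin{table}[ht]
\centering
\caption{\label{Table} Determination of arbitrary currents in the unit ball.}
\medskip
\begin{tabular}{llll}
\hline
$\sigma$ & Debye term & Uniqueness & Reason\\
\hline
$2$ & none & no & $\mathcal P=H^1_0(\Omega)$\\
$2+x_1$ & none & yes & Theorem \ref{Thm:Ohmic}(iii)\\
$2-|x|^2$ & none & no & Theorem \ref{Thm:Ohmic}(iii)\\
$2-|x|^2$ & $\delta_1=2+x_1$ & yes & Theorem \ref{Thm:Debye}(i)\\
\hline
\end{tabular}
\end{table}

The vacuum outside $\Omega$ was used only to infer from $H_k|_O=0$ that the field vanishes outside $\Omega$. Theorems \ref{Thm:Ohmic} and \ref{Thm:Debye} therefore remain valid when $\Omega$ is enclosed in finitely many nested source-free Lipschitz layers, such as skull and scalp, with $O$ outside all of them. Each layer may have its own Lipschitz coefficients as in Section \ref{Sec:Direct}, for instance constant ones. Indeed, once the field vanishes beyond the outer boundary of a layer, it satisfies the equations with the coefficients of that layer extended outward. It then vanishes in the layer, by \eqref{Eqn:Second} and Lemma \ref{Lemma:Three}. In particular, in an Ohmic body every current is determined if it is known to lie in such a region $\Omega$ where $\sigma/\eps$ is $C^1$ and has no critical point.

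\subsection{Future work}

Three questions are left open. First, no stability estimate has been proved. The information on the irrotational part is reached by analytic continuation in $k$, and it disappears as the relaxation rates become constant, so severe ill-posedness should be expected. Second, the condition in Theorem \ref{Thm:Debye} is only shown to be sufficient. Some condition is needed: if all the ratios $\sigma/\eps$ and $\delta_j/\eps$ are radial in a spherical shell, then $\eps\nabla p$ is non-radiating for every smooth radial $p$ supported there. Third, in Ohmic media with non-monotone $\kappa$ we have shown that $\mathcal N(\Omega)\ne\{0\}$, but we have not described the whole space.

\end{document}
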